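\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Lemma}[Defn]{Lemma}
\newtheorem{prop}[Defn]{Proposition}
\newtheorem{theorem}[Defn]{Theorem}
\newtheorem{Corollary}[Defn]{Corollary}
\newtheorem{main}{Theorem}
\theoremstyle{remark}
\newtheorem{Example}[Defn]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\op}{\mathsf{o}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mod}{\mbox{-}\mathsf{Mod}}
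\newcommand{\an}{\mathsf{an}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}

\title{A transfinite polynomial degree for modules over Lawvere theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polynomial functors can be analysed one degree at a time, by means of modules over wreath products.
Most functors, including the representable ones, are out of reach of this analysis.
We attach to a module over any Lawvere theory with a zero object a support, which is a class of finitely generated models of the theory.
For free modules over a noetherian ring and for free nilpotent groups, we deduce that the polynomial degree extends to a transfinite degree defined on all finitely generated functors, and that every transfinite degree is again governed by explicit wreath products.
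No condition is imposed on the values of the functors or on the ground ring.
As a consequence, we parametrize the indecomposable injective functors and realize every simple functor as the socle of a unique standard functor.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ is a commutative ring and $\C$ is a Lawvere theory with a zero object.
By a $\C$-module we mean a functor from $\C$ to $\kk$-modules.
Our main examples are the category $\mathbf{M}_R$ of matrices over a ring $R$, and the opposites $\mathbf{F}^{\op}$ and $\mathbf{N}_c^{\op}$ of the categories of finitely generated free groups and free nilpotent groups of class $\leq c$.

Pirashvili \cite{Pir} proved, for $\kk=\Z$, that the $\mathbf{M}_R$-modules of polynomial degree $\leq d$, modulo those of smaller degree, are the modules over a wreath product.
Djament and Vespa \cite{DV} found the analogue for free groups.
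In characteristic zero, Powell \cite{Pow24} identified the analytic $\mathbf{F}^{\op}$-modules, that is, the unions of polynomial ones, with the modules over the PROP of Lie algebras.
Kim \cite{Kim} placed the constructions of Pirashvili and Powell in a common framework: he associated a linear PROP to $\C$, with an adjunction that respects the polynomial degree under mild hypotheses.

These results describe analytic modules only, whereas the representable modules $\kk[\C(n,-)]$ are in general not analytic.
For infinite rings, the structure theorems of Djament, Touz\'e and Vespa \cite{DTV,DT} go beyond analytic modules, but they require finite-dimensional values.
This excludes the representable modules, and also natural examples such as linearized Grassmannians.

We show here that polynomial functor theory reaches \emph{all} modules over $\mathbf{M}_R$, for $R$ noetherian, and over $\mathbf{N}_c^{\op}$.
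The classical theory expands a module around the trivial model of $\C$.
Our point is that one should expand around every finitely generated model.

\subsection{Statement of the results}

The models of $\mathbf{M}_R$ are the left $R$-modules, and those of $\mathbf{N}_c^{\op}$ are the nilpotent groups of class $\leq c$.
We write $F_n$ for the free model on $n$ generators.
A \emph{section} of a model is a quotient of a finitely generated submodel.
It is a \emph{proper section} if it is the quotient of such a submodel by a congruence other than equality.

To a $\C$-module $M$ we attach its \emph{support} $\Supp M$, a class of finitely generated models that is closed under sections.

\begin{main}[see Propositions \ref{prop:exact} and \ref{prop:growth}, and Example \ref{ex:EML}]\label{main:support}
Let $\C$ be any Lawvere theory with a zero object, and let $M$ be a $\C$-module.
\begin{enumerate}
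\item For every submodule $N\subset M$, we have $\Supp M=\Supp N\cup\Supp M/N$.
\item $M$ is analytic if and only if $\Supp M$ contains no nontrivial model.
\item If $\kk$ is a field and $A\in\Supp M$, then there is $n$ such that $\dim M(n+m)\geq |A|^m$ for all $m$.
\end{enumerate}
\end{main}

We call a finitely generated model \emph{well-founded} if all its sections are finitely presented, and it does not start an infinite sequence in which each term is a proper section of the previous one.
Such a model has an ordinal \emph{rank}, which drops on passing to a proper section.
The theory $\C$ is \emph{well-founded} if all its finitely generated models are.
This holds for $\mathbf{M}_R$ when $R$ is left noetherian, and for $\mathbf{N}_c^{\op}$ (Lemma \ref{lem:examples}).

Let $\K_{\leq\rho}$ and $\K_{<\rho}$ be the categories of modules whose support consists of well-founded models of rank $\leq\rho$ and $<\rho$.
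Let $\G_\rho$ be the category of pairs $(n,\alpha)$, where $\alpha$ is a congruence on $F_n$ and $F_n/\alpha$ has rank $\rho$.
There are natural notions of polynomial and analytic $\G_\rho$-modules.
A $\G_\rho$-module $X$ gives a $\C$-module
\[
(\omega X)(n)=\bigoplus_\alpha X(n,\alpha),
\]
which we call \emph{standard} when $X$ is analytic.

\begin{main}[see Theorem \ref{thm:layer}]\label{main:layer}
For every ordinal $\rho$, the functor $\omega$ induces an equivalence
\[
\G_\rho\Mod^{\an}\simeq \K_{\leq\rho}/\K_{<\rho},
\]
where the left-hand side is the category of analytic $\G_\rho$-modules.
Moreover, $\omega:\G_\rho\Mod^{\an}\to\K_{\leq\rho}$ has an exact left adjoint $\mathrm{g}_\rho$.
The unit $M\to\omega\,\mathrm{g}_\rho M$ has kernel and cokernel in $\K_{<\rho}$.
\end{main}

We say that $M$ has \emph{degree $\leq(\rho,d)$} if $M\in\K_{\leq\rho}$ and $\mathrm{g}_\rho M$ is polynomial of degree $\leq d$.
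The pairs $(\rho,d)$ are ordered lexicographically, and degree $\leq(0,d)$ is the usual polynomial degree $\leq d$.

Suppose that $\C$ is $\mathbf{M}_R$ or the theory of a variety of groups.
Each model $A$ then has a $\kk$-algebra $U_A$, listed in the table below.
Let $\W_{\rho,d}$ be the category whose objects consist of the following data:
\begin{itemize}
\item a left $(U_A\wr\fS_d)$-module $V(A)$ for each model $A$ of rank $\rho$;
\item a $(U_B\wr\fS_d)$-linear map $V(A)\to V(B)$ for each injection $B\hookrightarrow A$ between such models, compatible with identities and composition.
\end{itemize}
Our main result extends Pirashvili's theorem to all modules.

\begin{main}[see Theorems \ref{thm:degree} and \ref{thm:wreath}]\label{main:degree}
Let $\C$ be $\mathbf{M}_R$ for a left noetherian ring $R$, or $\mathbf{N}_c^{\op}$.
\begin{enumerate}
\item Every finitely generated $\C$-module has degree $\leq(\rho,d)$ for some $(\rho,d)$.
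\item The modules of degree $\leq(\rho,d)$ form a localizing subcategory.
\item Its quotient by the unions of modules of smaller degree is equivalent to $\W_{\rho,d}$.
\end{enumerate}
Statements \textup{(1)} and \textup{(2)} hold for every well-founded theory.
\end{main}

For instance, for a division ring $K$ the ranks are the natural numbers, and $\W_{n,d}$ is the category of modules over $\kk[\GL_n(K)]\otimes(K_\kk\wr\fS_d)$.

\begin{main}[see Corollaries \ref{cor:injective}, \ref{cor:simple} and \ref{cor:triples}]\label{main:simple}
Let $\C$ be as in Theorem \ref{main:degree}.
\begin{enumerate}
\item The indecomposable injective $\C$-modules are in bijection with the triples $(\rho,d,V)$, where $V$ is an indecomposable injective object of $\W_{\rho,d}$.
\item Every simple $\C$-module is the socle of $\omega X$ for a unique $\rho$ and a unique simple polynomial $\G_\rho$-module $X$.
The modules $X$ of this kind are in bijection with the pairs $(d,V)$, where $V$ is a simple object of $\W_{\rho,d}$.
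\end{enumerate}
\end{main}

In (2), the socle of $\omega X$ can be zero (Example \ref{ex:nosocle}).
Corollary \ref{cor:simple} gives a criterion for this.

The examples are collected in the following table, where $I_A$ is the augmentation ideal of $\kk[A]$.

\begin{center}
\begin{tabular}{c|c|c}
\hline
$\C$ & models covered & the algebra $U_A$\\
\hline
$\mathbf{M}_R$, $R$ left noetherian & all finitely generated modules & $R_\kk$\\
\hline
$\mathbf{N}_c^{\op}$ & all finitely generated groups of class $\leq c$ & $\kk[A]/I_A^{\,c}$\\
\hline
$\mathbf{F}^{\op}$ & polycyclic-by-finite groups & $\kk[A]$\\
\hline
\end{tabular}
\end{center}

The last row comes with a restriction.
The theory $\mathbf{F}^{\op}$ is not well-founded, because the free group of rank $2$ is a proper section of itself.
Theorems \ref{main:support} and \ref{main:layer} apply to it as stated.
Theorems \ref{main:degree} and \ref{main:simple} apply only to the category of modules with well-founded support, which does not contain the representable modules of rank $\geq2$.

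Independently of the above, Appendix \ref{app} answers a question of \cite{Kim}: the PROP constructed there need not be generated freely by its underlying operad.

\subsection{Position of this paper in the literature}

The closest earlier work concerns finite fields.
\begin{itemize}
\item The category $\G_\rho$ and the functor $\omega$ generalize the Grassmannian categories and the integral functor of Djament \cite{Dj07}, who conjectured that they describe the Krull filtration of the functor category of a finite field.
Over $\mathbb{F}_2$, extending Powell's simplicity theorem \cite{Pow98}, he proved that $\omega$ identifies their locally finite objects with a thick subcategory of a suitable quotient category \cite[Th\'eor\`eme 1]{Dj06}.
This work is the model for Theorem \ref{main:layer}.
\item Functor categories over finite rings are locally noetherian \cite{PS,SS}, and their objects can be measured by dimension functions.
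Theories with finite Hom sets are well-founded, but they are not our subject.
We are concerned with infinite theories, where neither tool is available.
\item Removing the terms of a linear relation by repeated differences is a classical device in the theory of functional equations; see Austin \cite{Aus} for a systematic use on compact abelian groups.
Our multiple differences are patterned on Bulatov's higher commutators \cite{Bul}.
Lemma \ref{lem:prime} imitates Krull's construction of a prime ideal disjoint from a multiplicative set.
\end{itemize}

\subsection{Outline}
Part \ref{part:general} applies to all theories: Section \ref{sec:support} introduces the support, and Section \ref{sec:standard} the standard modules.
Part \ref{part:degree} contains the main equivalence (Section \ref{sec:layer}) and the transfinite degree (Section \ref{sec:degree}).
Part \ref{part:applications} treats modules and groups: Section \ref{sec:wreath} computes the layers, and Section \ref{sec:examples} gives examples.

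\section*{Notation}

\begin{itemize}
\item $R_\kk=\kk\otimes_\Z R$. Unmarked tensor products are over $\kk$.
\item For a $\kk$-algebra $U$, the wreath product $U\wr\fS_d$ is $U^{\otimes d}\otimes\kk[\fS_d]$, with the product of monomial matrices.
Explicitly, $(\bigotimes_j\mu_j,\tau)(\bigotimes_j\lambda_j,\sigma)=(\bigotimes_j\mu_j\lambda_{\tau(j)},\sigma\tau)$.
\item A subcategory is \emph{localizing} if it is closed under subobjects, quotients, extensions and direct sums.
\item We use the following facts about a localizing subcategory $\mathcal{L}$ of a Grothendieck category $\mathcal{A}$ \cite[Chapitre III]{Gab}.
The quotient functor $\pi:\mathcal{A}\to\mathcal{A}/\mathcal{L}$ is exact and preserves direct sums.
Every subobject of $\pi M$ comes from a subobject of $M$.
The functor $\pi$ has a fully faithful right adjoint, and the unit has kernel and cokernel in $\mathcal{L}$.
Finally, $\pi$ gives a bijection from the indecomposable injectives of $\mathcal{A}$ with no nonzero subobject in $\mathcal{L}$ to those of $\mathcal{A}/\mathcal{L}$.
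\item Classifications are understood up to isomorphism.
\end{itemize}

\part{General theory}\label{part:general}

\section{The support of a module}\label{sec:support}

In this section, we define difference operators on $\C$-modules and use them to define supports.

\subsection{Models}

A \emph{model} of $\C$ is a product-preserving functor from $\C$ to sets.
We identify it with its value at $1$, which is an algebra in the sense of universal algebra.
The free model $F_n=\C(n,1)$ is generated by the projections $x_1,\dots,x_n$, and
\[
\C(n,m)=F_n^{\,m}=\Hom(F_m,F_n).
\]
Thus $x=(x_1,\dots,x_n)$ is the identity of $n$.
The zero morphism is denoted by $e$.
We regard $F_n$ as a submodel of $F_{n+s}$, whose additional generators are called $z_1,\dots,z_s$.

For a $\C$-module $M$, an element $u\in M(n)$ and $y\in F_n^{\,m}$, we write $y\rhd u\in M(m)$ for the image of $u$.
Let $P_n=\kk[\C(n,-)]$, with generator $1_n=[x]$.

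A \emph{pair} in $F_n$ is an element $b=(b^0,b^1)$ of $F_n^{\,2}$.
A congruence is a set of pairs, and $\langle C\rangle$ is the congruence generated by a set $C$ of pairs.
Given $y\in\Hom(F_m,F_n)$, we write $y(b)$ for the image of a pair in $F_m$, and $y^{-1}\alpha$ for the preimage of a congruence on $F_n$.

\subsection{Difference operators}

\begin{Defn}
Let $u\in M(n)$ and let $\bb=(b_1,\dots,b_s)$ be a sequence of pairs in $F_n$, possibly empty.
We set
\[
D_\bb u=\sum_{\epsilon\in\{0,1\}^s}(-1)^{s-|\epsilon|}\,(x,b_1^{\epsilon_1},\dots,b_s^{\epsilon_s})\rhd u\ \in M(n+s).
\]
We say that $\bb$ \emph{kills} $u$ if $D_\bb u=0$.
\end{Defn}

A sequence containing a diagonal pair $(y,y)$ kills every element.

\begin{Lemma}\label{lem:diff}
Let $u\in M(n)$.
\begin{enumerate}
\item We have $D_{\bb\bc}u=D_\bc D_\bb u$, where $\bb\bc$ is the concatenation.
If $\bb$ kills $u$, then so does every sequence containing the terms of $\bb$, in any order.
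\item For $y\in F_n^{\,m}$ and a sequence $\bb$ of $s$ pairs in $F_m$, we have
$D_\bb(y\rhd u)=(y\times\id_s)\rhd D_{y(\bb)}u$.
\item Let $C_1,\dots,C_s$ be sets of pairs in $F_n$.
If every sequence in $C_1\times\dots\times C_s$ kills $u$, then so does every sequence in $\langle C_1\rangle\times\dots\times\langle C_s\rangle$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The two formulas follow from the definition.
Reordering $\bb$ changes $D_\bb u$ by a permutation of the $z_i$, which completes (1) and (2).

For (3), let $v\in M(l)$.
A single pair $(y,y')$ kills $v$ if and only if $(x,y)\rhd v=(x,y')\rhd v$.
This is an equivalence relation on $F_l$.
For $w\in F_{l+1}$, applying $(x,w)\in\C(l+1,l+1)$ shows that it is preserved by the map $y\mapsto w(x,y)$.
An equivalence relation preserved by all these maps is a congruence.
So the pairs in $F_n\subset F_l$ that kill $v$ form a congruence on $F_n$.
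Taking for $v$ an $(s-1)$-fold difference of $u$, we can replace $C_i$ by $\langle C_i\rangle$ for one index $i$ at a time.
\end{proof}

\subsection{Definition and basic properties}

\begin{Defn}
The \emph{support} of $u\in M(n)$ is the set $\supp(u)$ of congruences $\alpha$ on $F_n$ such that no sequence of pairs outside $\alpha$ kills $u$.
The \emph{support} of $M$ is the class $\Supp M$ of all sections of the models $F_n/\alpha$, for $n\in\N$, $u\in M(n)$ and $\alpha\in\supp(u)$.
\end{Defn}

A congruence containing a member of $\supp(u)$ is again in $\supp(u)$.
A section of a section is a section, so $\Supp M$ is closed under sections.

\begin{Lemma}\label{lem:prime}
Let $T$ be a set of pairs in $F_n$ such that no sequence of elements of $T$ kills $u$.
Then some $\alpha\in\supp(u)$ is disjoint from $T$.
\end{Lemma}
\begin{proof}
By Zorn's lemma we may assume that $T$ is maximal with this property.
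It suffices to show that its complement $\alpha$ is a congruence.
It contains the diagonal pairs.

Let $c_1,\dots,c_r\in\alpha$, with $r\geq1$.
By maximality, there are a sequence $\bt$ in $T$ and an integer $s$ such that, for each $i$, the sequence of $s$ copies of $c_i$ kills $D_\bt u$.
Hence every sequence of length $rs$ in $\{c_1,\dots,c_r\}$ kills $D_\bt u$.
By Lemma \ref{lem:diff}(3), so does the sequence of $rs$ copies of any $b\in\langle c_1,\dots,c_r\rangle$.
Such a pair $b$ cannot lie in $T$.
Thus $\langle c_1,\dots,c_r\rangle\subset\alpha$.
\end{proof}

\begin{Lemma}\label{lem:calculus}
Let $u,v\in M(n)$.
\begin{enumerate}
\item $\supp(u)$ is empty if and only if $u=0$.
\item The support of a linear combination of $u$ and $v$ lies in $\supp(u)\cup\supp(v)$.
The support of the image of $u$ under a module map lies in $\supp(u)$.
\item If $y\in F_n^{\,m}$ and $\beta\in\supp(y\rhd u)$, then $y^{-1}\alpha\subset\beta$ for some $\alpha\in\supp(u)$.
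In particular, $F_m/\beta$ is a section of $F_n/\alpha$.
\end{enumerate}
Consequently, $\Supp M$ can be computed from any set of generators of $M$.
\end{Lemma}
\begin{proof}
If $u\neq0$, then the total congruence lies in $\supp(u)$.
If $u=0$, then the empty sequence kills $u$.
This proves (1), and (2) follows from Lemma \ref{lem:diff}(1).
For (3), let $T$ be the set of pairs $y(b)$ with $b\notin\beta$.
By Lemma \ref{lem:diff}(2), no sequence in $T$ kills $u$.
Now apply Lemma \ref{lem:prime}.
\end{proof}

For a class $\cS$ of finitely generated models that is closed under sections, let $\K_\cS$ be the category of $\C$-modules $M$ with $\Supp M\subset\cS$.

\begin{prop}\label{prop:exact}
For $N\subset M$, we have $\Supp M=\Supp N\cup\Supp M/N$.
The subcategory $\K_\cS$ is localizing.
\end{prop}
\begin{proof}
The inclusion $\supset$ and stability under direct sums follow from Lemma \ref{lem:calculus}.
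Conversely, let $u\in M(n)$ and $\alpha\in\supp(u)$, and suppose that $\alpha$ is not in the support of the image of $u$ in $M/N$.
Then $v=D_\bb u$ lies in $N(n+s)$ for some sequence $\bb$ of $s$ pairs outside $\alpha$.
No sequence of pairs in $F_n^{\,2}\setminus\alpha$ kills $v$.
Lemma \ref{lem:prime} gives $\gamma\in\supp(v)$ with $\gamma\cap F_n^{\,2}\subset\alpha$.
So $F_n/\alpha$ is a section of $F_{n+s}/\gamma\in\Supp N$.
\end{proof}

The next lemma replaces the finiteness of the set of minimal primes in a noetherian ring.

\begin{Lemma}\label{lem:finite}
Let $u\in M(n)$, and suppose that every member of $\supp(u)$ is a finitely generated congruence.
\begin{enumerate}
\item $\supp(u)$ has finitely many minimal elements $\alpha_1,\dots,\alpha_r$, and each of its members contains one of them.
\item There is $s\geq1$ such that $u$ is killed by every sequence $\bb_1\cdots\bb_r$ in which $\bb_i$ consists of $s$ pairs of $\alpha_i$.
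\end{enumerate}
\end{Lemma}
\begin{proof}
The set $\supp(u)$ is closed in the compact space of all subsets of $F_n^{\,2}$, with the product topology.
Indeed, the axioms of a congruence, and the condition of meeting each sequence that kills $u$, are conjunctions of conditions involving finitely many pairs.
For $\alpha\in\supp(u)$, the set $\{\gamma\in\supp(u)\mid\gamma\supset\alpha\}$ is open in $\supp(u)$, since $\alpha$ is finitely generated.
Finitely many of these sets cover $\supp(u)$.
This proves (1).

Let $C_i$ be a nonempty finite generating set of $\alpha_i$.
For $(c_1,\dots,c_r)\in\prod_iC_i$, the set $\{c_1,\dots,c_r\}$ meets every member of $\supp(u)$.
By Lemma \ref{lem:prime}, there is $t\geq1$ such that the sequence with $t$ copies of each $c_i$ kills $u$.
We can take the same $t$ for all choices.
If $s\geq t|C_i|$ for all $i$, then (2) holds for sequences $\bb_i$ in $C_i$, by the pigeonhole principle.
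Lemma \ref{lem:diff}(3) gives the general case.
\end{proof}

\begin{prop}\label{prop:growth}
If $\kk$ is a field, $u\in M(n)$ and $\alpha\in\supp(u)$, then $\dim M(n+m)\geq|F_n/\alpha|^m$.
\end{prop}
\begin{proof}
Let $Y\subset F_n$ be a set of representatives for $F_n/\alpha$.
We show that the elements $(x,y)\rhd u$, for $y\in Y^m$, are linearly independent.
Suppose that $y$ occurs in a linear relation.
For every other $y'$ occurring in it, choose $i$ with $y'_i\neq y_i$ and take the pair $(y'_i,z_i)$ in $F_{n+m}$.
Let $\bb$ be the sequence of these pairs.

By Lemma \ref{lem:diff}(2), $\bb$ kills each $(x,y')\rhd u$, since its image under $(x,y')$ contains a diagonal pair.
Its image under $(x,y)$ consists of pairs outside $\alpha$, and $(x,y)\times\id$ has a left inverse in $\C$.
So $\bb$ does not kill $(x,y)\rhd u$, a contradiction.
\end{proof}

\section{Standard modules}\label{sec:standard}

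In this section, we define polynomial modules around arbitrary models, and compute the supports of the $\C$-modules that they produce.

\subsection{Marked models}

\begin{Defn}
Let $\G$ be the category whose objects are the pairs $(n,\alpha)$, with $\alpha$ a congruence on $F_n$.
A morphism $(n,\alpha)\to(m,\beta)$ is an element $y\in\C(n,m)$ such that $y^{-1}\alpha=\beta$.
For a $\G$-module $X$, we define a $\C$-module $\omega X$ by $(\omega X)(n)=\bigoplus_\alpha X(n,\alpha)$, where $y$ maps the summand $X(n,\alpha)$ to $X(m,y^{-1}\alpha)$.
\end{Defn}

A morphism as above induces an injection $F_m/\beta\hookrightarrow F_n/\alpha$.
The functor $\omega$ is exact and preserves direct sums.

Let $u\in X(n,\alpha)$, and let $\bb$ be a sequence of $s$ pairs belonging to $\alpha$.
All the morphisms $(x,b_1^{\epsilon_1},\dots,b_s^{\epsilon_s})$ induce the same map $F_{n+s}\to F_n/\alpha$.
So $D_\bb u$ lies in the single summand $X(n+s,\alpha_\bb)$, where $\alpha_\bb$ is the kernel of this map.

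\begin{Defn}
A $\G$-module $X$ is \emph{polynomial of degree $\leq d$} if, for each object $(n,\alpha)$, every sequence of $d+1$ pairs of $\alpha$ kills every element of $X(n,\alpha)$.
It is \emph{analytic} if it is a union of polynomial submodules.
\end{Defn}

By Lemma \ref{lem:diff}(2), it suffices to check the first condition on generators of $X$.
The zero module is the only one of degree $\leq-1$.

\begin{Lemma}\label{lem:idempotent}
The $\G$-modules of degree $\leq d$ form a localizing subcategory.
\end{Lemma}
\begin{proof}
Let $\bb$ be a sequence of $d+1$ pairs of $\alpha$.
Let $e_j$ be the endomorphism of $(n+d+1,\alpha_\bb)$ that sends $z_j$ to $b_j^0$ and fixes the other generators.
The $e_j$ are commuting idempotents; put $\varepsilon_\bb=\prod_j(1-e_j)$.
We have
\begin{equation}\label{eq:idempotent}
D_\bb u=\varepsilon_\bb\rhd(x,b_1^1,\dots,b_{d+1}^1)\rhd u .
\end{equation}
Conversely, for any $v$, the element $\varepsilon_\bb\rhd v$ is the image under a projection of the difference of $v$ along the $d+1$ pairs $(b_j^0,z_j)\in\alpha_\bb$.
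So $X$ has degree $\leq d$ if and only if $\varepsilon_\bb\rhd X=0$ for all $\bb$.
The functors $X\mapsto\varepsilon_\bb\rhd X$ are exact and preserve direct sums.
\end{proof}

\begin{Example}\label{ex:EML}
The objects $(n,\alpha)$ with $\alpha$ total form a copy of $\C$.
The total congruence is generated by the pairs $(e,x_i)$.
By Lemma \ref{lem:diff}(3) and the preceding proof, a module over this copy has degree $\leq d$ if and only if $\id_n\times(\id_1-e)^{\times(d+1)}$ acts by zero for all $n$.
This is the vanishing of the $(d+1)$-st cross effect \cite{EML}, so we recover the usual polynomial and analytic $\C$-modules.

If $M$ is analytic, then each pair, repeated often enough, kills a given element $u$.
So $\supp(u)$ contains at most the total congruence.
Conversely, if $\supp(u)$ has this form, then $u$ generates a polynomial submodule by Lemma \ref{lem:finite}.
This proves Theorem \ref{main:support}(2).
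\end{Example}

\subsection{The support of a standard module}

\begin{Lemma}\label{lem:suppomega}
Let $X$ be an analytic $\G$-module, and let $u=\sum_\alpha u_\alpha\in(\omega X)(n)$.
Then $\supp(u)$ is the set of congruences that contain some $\alpha$ with $u_\alpha\neq0$.
\end{Lemma}
\begin{proof}
If $\gamma\not\supset\alpha$, then enough copies of a pair of $\alpha\setminus\gamma$ kill $u_\alpha$.
With Lemma \ref{lem:calculus}(2), this gives one inclusion.

Suppose that $u_\alpha\neq0$, and let $\bb$ be a sequence of pairs outside $\alpha$.
Put $y^\epsilon=(x,b_1^{\epsilon_1},\dots,b_s^{\epsilon_s})$.
The element $y^\epsilon\rhd u_{\alpha'}$ lies in the summand indexed by $(y^\epsilon)^{-1}\alpha'$.
This congruence restricts to $\alpha'$ on $F_n$.
When $\alpha'=\alpha$, it contains $(b_i^0,z_i)$ if and only if $\epsilon_i=0$.
Hence the component of $D_\bb u$ indexed by $(y^0)^{-1}\alpha$ is $\pm y^0\rhd u_\alpha$.
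It is nonzero because $y^0$ has a left inverse.
So $\alpha\in\supp(u)$.
\end{proof}

\part{The transfinite degree}\label{part:degree}

\section{The main equivalence}\label{sec:layer}

In this section, we show that a layer of the filtration by supports is a category of analytic modules.

\subsection{Statement of the theorem}

We fix classes $\cS'\subset\cS$ of finitely generated models, closed under sections, such that:
\begin{enumerate}
\item[(F)] every member of $\cS$ is finitely presented;
\item[(Q)] every proper quotient of a member of $\cS$ lies in $\cS'$.
\end{enumerate}
Put $\cT=\cS\setminus\cS'$.
Let $\G_\cT\subset\G$ be the full subcategory of the objects $(n,\alpha)$ with $F_n/\alpha\in\cT$.
If $A''\subset A'\subset A$ are finitely generated and $A,A''\in\cT$, then $A'\in\cT$.
So extension by zero turns $\G_\cT$-modules into $\G$-modules.
Let $\G_\cT\Mod^{\an}$ be the category of the analytic ones.
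By Lemma \ref{lem:suppomega}, $\omega$ maps it to $\K_\cS$.
Let $\pi:\K_\cS\to\K_\cS/\K_{\cS'}$ be the quotient functor.

\begin{theorem}\label{thm:layer}
\begin{enumerate}
\item The functor $\pi\omega:\G_\cT\Mod^{\an}\to\K_\cS/\K_{\cS'}$ is an equivalence.
\item Under this equivalence, $\pi$ becomes an exact functor $\mathrm{g}:\K_\cS\to\G_\cT\Mod^{\an}$ which is left adjoint to $\omega$.
The unit $M\to\omega\,\mathrm{g}M$ has kernel and cokernel in $\K_{\cS'}$.
\item If $M\in\K_\cS$ is finitely generated, then $\mathrm{g}M$ is polynomial.
\end{enumerate}
\end{theorem}

The proof rests on two lemmas.
The first says that, modulo $\K_{\cS'}$, submodules of standard modules are standard.
The second is a Chinese remainder theorem.

\subsection{Submodules of standard modules}

\begin{Lemma}\label{lem:graded}
Let $X\in\G_\cT\Mod^{\an}$, and let $N$ be a $\C$-submodule of $\omega X$.
Let $Y\subset X$ be the submodule generated by the components $u_\alpha$ of all elements $u$ of $N$.
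Then $N\subset\omega Y$, and $\omega Y/N\in\K_{\cS'}$.
\end{Lemma}
\begin{proof}
The inclusion is clear, and $\omega Y/N$ is generated by the classes of the nonzero components $u_\alpha$.
Let $\gamma$ be in the support of such a class.
By Lemmas \ref{lem:calculus}(2) and \ref{lem:suppomega}, we have $\gamma\supset\alpha$.

The same class is represented by $-\sum_{\alpha'\neq\alpha}u_{\alpha'}$.
So $\gamma\supset\alpha'$ for some $\alpha'\neq\alpha$ with $F_n/\alpha'\in\cT$.
Thus $\gamma$ strictly contains one of $\alpha$ and $\alpha'$, and $F_n/\gamma\in\cS'$ by (Q).
\end{proof}

\subsection{A Chinese remainder theorem}

Let $\alpha_1,\dots,\alpha_r$ be pairwise incomparable congruences on $F_n$ with $F_n/\alpha_i\in\cS$, and let $r,s\geq1$.
We define submodules $J\subset J_i\subset P_n$:
\begin{itemize}
\item $J_i$ is generated by the elements $D_\bb1_n$, where $\bb$ consists of $s$ pairs of $\alpha_i$;
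\item $J$ is generated by the elements $D_{\bb_1\cdots\bb_r}1_n$, where each $\bb_i$ consists of $s$ pairs of $\alpha_i$.
\end{itemize}
Every congruence in the support of the class of $1_n$ in $P_n/J$ contains some $\alpha_i$.
So $P_n/J\in\K_\cS$.

Sorting the basis elements $[y]$ of $P_n$ according to $y^{-1}\alpha_i$ identifies $P_n$ with the image under $\omega$ of the $\G$-module represented by $(n,\alpha_i)$.
Each generator of $J_i$ lies in a single summand.
Hence $P_n/J_i=\omega X_i'$, where $X_i'$ is a polynomial $\G$-module of degree $<s$, generated at $(n,\alpha_i)$.

The module $X_i'$ vanishes on objects whose model is outside $\cS$.
Its values on objects with model in $\cS'$ form a submodule.
Let $X_i\in\G_\cT\Mod^{\an}$ be the quotient by this submodule.
By Lemma \ref{lem:suppomega}, the kernel of $P_n/J_i\to\omega X_i$ lies in $\K_{\cS'}$.

\begin{Lemma}\label{lem:CRT}
The map $\varphi:P_n/J\to\omega(X_1\oplus\dots\oplus X_r)$ has kernel and cokernel in $\K_{\cS'}$.
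\end{Lemma}
\begin{proof}
The $\alpha_i$ are distinct, so the components of $\varphi(1_n)$ are the generators of the $X_i$.
Lemma \ref{lem:graded} shows that the cokernel lies in $\K_{\cS'}$.

For the kernel, it suffices to show that $(\bigcap_iJ_i)/J\in\K_{\cS'}$.
This is trivial for $r=1$, so let $r\geq2$.
Consider the linear map
\[
P_n(m)\to P_n(n+m),\qquad v=\sum_y\lambda_y[y]\ \longmapsto\ v^+=\sum_y\lambda_y[(x,y)].
\]
The element $v$ is the image of $v^+$ under a projection.
Fix $v\in\bigcap_iJ_i(m)$, and let $\gamma$ be in the support of the class of $v^+$ in $P_n/J$.
By Lemma \ref{lem:calculus}(3), it suffices to prove that $F_{n+m}/\gamma\in\cS'$.
Put $\gamma_0=\gamma\cap F_n^{\,2}$.

Every pair in the kernel of $(x,y):F_{n+m}\to F_n$ kills $[(x,y)]$.
So $\gamma$ contains one of these kernels, and therefore $F_{n+m}/\gamma\cong F_n/\gamma_0$.

Now fix $i$.
The module $J_i(m)$ is spanned by elements
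\[
w=f\rhd D_\bc1_n=\sum_\epsilon(-1)^{s-|\epsilon|}[f(x,\bc^\epsilon)],
\]
where $\bc$ consists of $s$ pairs of $\alpha_i$ and $f\in\C(n+s,m)$.
Let $\bb$ be a sequence of pairs in $F_n\subset F_{n+m}$ consisting of $s$ pairs of $\alpha_j$ for each $j\neq i$.
Then
\[
D_\bb w^+=\sum_{\epsilon,\eta}\pm\,[(x,f(x,\bc^\epsilon),\bb^\eta)]
\]
is the image of $D_{\bc\bb}1_n$ under a morphism of $\C$, so it lies in $J$.
Hence $D_\bb v^+\in J$ for every such $\bb$.
It follows that $\gamma_0\supset\alpha_j$ for some $j\neq i$, since otherwise we could choose all the terms of $\bb$ outside $\gamma$.

This holds for every $i$, so $\gamma_0$ contains at least two of the $\alpha_j$.
It contains them strictly, because they are incomparable.
By (Q), $F_n/\gamma_0\in\cS'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:layer}}

Put $\Omega=\pi\omega$.
This functor is exact and preserves direct sums.
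By Lemma \ref{lem:suppomega}, $\omega X$ has no nonzero submodule in $\K_{\cS'}$.
So $\Omega X=0$ implies $X=0$, and $\Omega$ is faithful and reflects isomorphisms.
By Lemma \ref{lem:graded}, every subobject of $\Omega X$ is of the form $\Omega Y$ with $Y\subset X$.

We show that $\Omega$ is full.
The graph of a morphism $h:\Omega X\to\Omega X'$ is $\Omega Y$ for some $Y\subset X\oplus X'$.
Let $p:Y\to X$ and $p':Y\to X'$ be the projections.
Since $\Omega p$ is an isomorphism, so is $p$, and $h=\Omega(p'p^{-1})$.

Next let $M\in\K_\cS$ and $0\neq u\in M(n)$.
By (F), Lemma \ref{lem:finite} applies to $u$.
It shows that the map $P_n\to M$ defined by $u$ factors through a module $P_n/J$ of the kind considered above.
By Lemma \ref{lem:CRT}, $\pi(P_n/J)\cong\Omega(\bigoplus_iX_i)$.
Taking the sum over a set of generators of $M$, we see that $\pi M$ is a quotient of some $\Omega X$.
Here $X$ is polynomial if $M$ is finitely generated.
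The kernel is of the form $\Omega Y$, so $\pi M\cong\Omega(X/Y)$.
This proves (1) and (3).

Let $\sigma$ be the right adjoint of $\pi$.
To prove (2), it suffices to show that the unit $\eta:\omega X\to\sigma\Omega X$ is an isomorphism.
It is injective, because its kernel lies in $\K_{\cS'}$.
As above, any nonzero element of $\sigma\Omega X$ is the image of $1_n$ under a map $h:P_n/J\to\sigma\Omega X$.
Let $h^\flat:\pi(P_n/J)\to\Omega X$ be the adjoint map.
By Lemma \ref{lem:CRT} and the fullness of $\Omega$, we have $h^\flat=\pi(\omega(f)\circ\varphi)$ for some $f:\bigoplus_iX_i\to X$.
Hence $h=\eta\circ\omega(f)\circ\varphi$, and $\eta$ is surjective.
\qed

\section{The degree of a module}\label{sec:degree}

In this section, we apply Theorem \ref{thm:layer} to well-founded models.

\subsection{Well-founded models}

\begin{Defn}
A finitely generated model $A$ is \emph{well-founded} if all its sections are finitely presented, and there is no infinite sequence $A=A_0,A_1,\dots$ in which $A_{i+1}$ is a proper section of $A_i$.
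Its \emph{rank} is the ordinal
\[
\rho(A)=\sup\{\rho(B)+1\mid B\text{ is a proper section of }A\}.
\]
\end{Defn}

If $B$ is a section of $A$, then every proper section of $B$ is a proper section of $A$.
So $B$ is well-founded and $\rho(B)\leq\rho(A)$.
The only model of rank $0$ is the trivial one.

\begin{Lemma}\label{lem:examples}
The following models are well-founded:
\begin{enumerate}
\item the finitely generated left modules over a left noetherian ring;
\item the polycyclic-by-finite groups, in any variety of groups that contains them.
\end{enumerate}
In particular, $\mathbf{M}_R$ for $R$ left noetherian, and $\mathbf{N}_c^{\op}$, are well-founded theories.
\end{Lemma}
\begin{proof}
In (1), all sections are finitely presented.
The terms of a sequence of proper sections of $A$ have the form $B_i/N_i$, with $N_0\subsetneq N_1\subsetneq\cdots\subset A$.
So the sequence is finite.

In (2), all sections are polycyclic-by-finite, hence finitely presented \cite{Seg}.
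Let $h(A)$ be the Hirsch length and $t(A)$ the largest order of a finite subgroup.
The latter is finite because $A$ is virtually torsion-free.
Neither number increases on passing to a subgroup.
Dividing by an infinite normal subgroup lowers $h$.
Dividing by a nontrivial finite one preserves $h$ and lowers $t$.
So $(h,t)$ decreases lexicographically along a sequence of proper sections.
Finally, finitely generated nilpotent groups are polycyclic.
\end{proof}

\subsection{The filtration}

For an ordinal $\rho$, the classes of well-founded models of rank $\leq\rho$ and of rank $<\rho$ satisfy (F) and (Q).
We denote the corresponding categories and functors by $\K_{\leq\rho}$, $\K_{<\rho}$, $\G_\rho$ and $\mathrm{g}_\rho$.
Theorem \ref{main:layer} is thus a case of Theorem \ref{thm:layer}.

Let $\K$ be the category of modules whose support consists of well-founded models.
For a well-founded theory, it is the whole category $\C\Mod$.

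\begin{Defn}
A module $M$ has \emph{degree $\leq(\rho,d)$} if $M\in\K_{\leq\rho}$ and $\mathrm{g}_\rho M$ is polynomial of degree $\leq d$.
These modules form a category $\F^{\leq(\rho,d)}$.
The least such pair, if there is one, is the \emph{degree} of $M$.
Let $\F^{<(\rho,d)}$ be the category of modules that are unions of submodules of degree $<(\rho,d)$.
\end{Defn}

Since $\mathrm{g}_\rho$ vanishes on $\K_{<\rho}$, the categories $\F^{\leq(\rho,d)}$ increase with $(\rho,d)$.
By Example \ref{ex:EML}, $\F^{\leq(0,d)}$ is the usual category of polynomial modules of degree $\leq d$.

\begin{theorem}\label{thm:degree}
\begin{enumerate}
\item Every finitely generated module in $\K$ has a degree.
\item The subcategories $\F^{\leq(\rho,d)}$ and $\F^{<(\rho,d)}$ are localizing.
\item The functor $\mathrm{g}_\rho$ induces an equivalence
\[
\F^{\leq(\rho,d)}/\F^{<(\rho,d)}\simeq\G_\rho\Mod^{\leq d}/\G_\rho\Mod^{\leq d-1},
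\]
where the superscripts on the right bound the polynomial degree.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $M\in\K$ be finitely generated.
By Lemmas \ref{lem:calculus} and \ref{lem:finite}, $\Supp M$ consists of the sections of finitely many models.
So $M\in\K_{\leq\rho}$, where $\rho$ is the largest of their ranks.
Theorem \ref{thm:layer}(3) now gives (1).

The same argument shows that $\F^{<(\rho,0)}=\K_{<\rho}$.
Lemma \ref{lem:idempotent} and the exactness of $\mathrm{g}_\rho$, which preserves direct sums, show that $\F^{\leq(\rho,d)}$ is localizing.
It follows that $\F^{<(\rho,d)}=\F^{\leq(\rho,d-1)}$ for $d\geq1$.
This proves (2).
By Theorem \ref{thm:layer}, $\F^{\leq(\rho,d)}/\K_{<\rho}\simeq\G_\rho\Mod^{\leq d}$, and (3) follows.
\end{proof}

Consequently, every $M\in\K$ has a canonical exhaustive filtration by its largest submodules of each degree.
If $M_{\leq\rho}$ and $M_{<\rho}$ are its largest submodules in $\K_{\leq\rho}$ and $\K_{<\rho}$, then $M_{\leq\rho}/M_{<\rho}$ embeds in the standard module $\omega\,\mathrm{g}_\rho M_{\leq\rho}$.

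\subsection{Injective and simple modules}

\begin{Corollary}\label{cor:injective}
The indecomposable injective objects of $\K$ are in bijection with the disjoint union, over all degrees $\delta$, of the sets of indecomposable injective objects of $\F^{\leq\delta}/\F^{<\delta}$.
\end{Corollary}
\begin{proof}
Let $E$ be an indecomposable injective of $\K$.
By Theorem \ref{thm:degree}(1), there is a least degree $\delta$ of a nonzero submodule of $E$.
Let $E_\delta$ be the largest submodule of degree $\leq\delta$.
It is injective in $\F^{\leq\delta}$ and has no nonzero submodule in $\F^{<\delta}$.
It is indecomposable and has injective hull $E$, because any two nonzero submodules of $E$ meet.

Conversely, let $E'$ be an indecomposable injective of $\F^{\leq\delta}$ with no nonzero submodule in $\F^{<\delta}$.
Its injective hull $E$ in $\K$ is indecomposable and yields the same $\delta$.
We have $E_\delta=E'$, since $E_\delta$ is an essential extension of $E'$ in $\F^{\leq\delta}$.
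These objects $E'$ correspond bijectively to the indecomposable injectives of the quotient.
\end{proof}

\begin{Corollary}\label{cor:simple}
\begin{enumerate}
\item Let $X$ be a simple polynomial $\G_\rho$-module, and let $0\neq u\in X(n,\alpha)$.
Then every proper quotient of $\omega X$ lies in $\K_{<\rho}$, and the socle of $\omega X$ is simple or zero.
It is simple if and only if the family of submodules generated by the elements $D_\bb u$, for $\bb$ a sequence of pairs outside $\alpha$, has a least member.
\item Every simple module in $\K$ is the socle of $\omega X$ for a unique $\rho$ and a unique simple polynomial $\G_\rho$-module $X$.
\end{enumerate}
\end{Corollary}
\begin{proof}
Let $0\neq N\subset\omega X$.
Lemma \ref{lem:graded} gives $\omega X/N\in\K_{<\rho}$.
As $\omega X\notin\K_{<\rho}$, any two nonzero submodules of $\omega X$ meet.
So a simple submodule is the same thing as a least nonzero submodule.
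Moreover, $\alpha$ is not in the support of the class of $u$ in $\omega X/N$.
Hence $N$ contains $D_\bb u$ for some $\bb$ outside $\alpha$.
All these elements are nonzero by Lemma \ref{lem:suppomega}.
This proves (1).

Let $M\in\K$ be simple, of degree $(\rho,d)$.
Then $M\notin\K_{<\rho}$, so $X=\mathrm{g}_\rho M$ is simple and the unit $M\to\omega X$ is injective.
By (1), $M$ is the socle.
Conversely, if $M$ is the socle of $\omega X'$ for a simple polynomial $\G_{\rho'}$-module $X'$, then $M\in\K_{\leq\rho'}$ and $\mathrm{g}_{\rho'}M\cong X'$.
This forces $\rho'=\rho$ and $X'\cong X$.
\end{proof}

\part{Applications to modules and groups}\label{part:applications}

\section{Wreath products}\label{sec:wreath}

In this section, $\C$ is either $\mathbf{M}_R$ or the theory of a variety of groups, and we compute the layers of Theorem \ref{thm:degree}.
We use the language of groups.
For $\mathbf{M}_R$, one should read \emph{submodule} for normal subgroup, \emph{direct sum} for semidirect product, and \emph{linear map} for derivation.
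We identify a congruence with the normal subgroup $N$ of the elements congruent to $e$.
It is generated by the pairs $(e,c)$ with $c\in N$.

\subsection{Statement of the theorem}

We attach a ring $\Lambda_A$ to each model $A$.
For $\mathbf{M}_R$, put $\Lambda_A=R$.
For a variety of groups, let $\Lambda_A$ be the quotient of $\Z[A]$ by the two-sided ideal generated by the values in $A$ of the Fox derivatives $\partial_iw$ of all laws $w$ of the variety.

If elements $\ell_i$ lie in an abelian normal subgroup of a group, then
\[
w(\ell_1g_1,\dots,\ell_ng_n)=\Bigl(\sum_i\partial_iw(g)\,\ell_i\Bigr)\,w(g).
\]
This formula has two consequences.
\begin{enumerate}
\item[(a)] An abelian normal subgroup $L$ of a model $G$ is a $\Lambda_{G/L}$-module.
\item[(b)] For a $\Lambda_A$-module $L$, the group $L\rtimes A$ is a model.
Hence, for any homomorphism $F_m\to A$, evaluation on generators identifies the group of derivations $\Der(F_m,L)$ with $L^m$.
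\end{enumerate}

Put $U_A=\kk\otimes_\Z\Lambda_A$.
A homomorphism $\iota:B\to A$ induces a ring map $\iota_*:U_B\to U_A$.
For $\mathbf{F}^{\op}$, we get $U_A=\kk[A]$.
For $\mathbf{N}_c^{\op}$, we get $U_A=\kk[A]/I_A^{\,c}$, since $L\rtimes A$ has class $\leq c$ exactly when the $c$-th power of the augmentation ideal annihilates $L$.

Let $\mathtt{W}_{\rho,d}$ be the $\kk$-linear category whose objects are the well-founded models of rank $\rho$, with
\[
\mathtt{W}_{\rho,d}(A,B)=\bigoplus_{\iota:B\hookrightarrow A}U_A\wr\fS_d,
\qquad
(\kappa,q)\circ(\iota,p)=(\iota\kappa,\iota_*(q)\,p).
\]
Its category of modules is the category $\W_{\rho,d}$ of the introduction.

\begin{theorem}\label{thm:wreath}
There is an equivalence
\[
\G_\rho\Mod^{\leq d}/\G_\rho\Mod^{\leq d-1}\simeq\W_{\rho,d}.
\]
It induces a bijection from the simple polynomial $\G_\rho$-modules of degree exactly $d$ to the simple objects of $\W_{\rho,d}$.
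\end{theorem}

\begin{Corollary}\label{cor:triples}
Theorems \ref{main:degree} and \ref{main:simple} hold.
For the theory of any variety of groups, they hold with $\K$ in place of $\C\Mod$.
\end{Corollary}
\begin{proof}
Combine Theorem \ref{thm:wreath} with Lemma \ref{lem:examples}, Theorem \ref{thm:degree} and Corollaries \ref{cor:injective} and \ref{cor:simple}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wreath}}

Let $\mathtt{T}$ be the quotient of the linearization of $\G_\rho$ by the ideal generated by the $(d+1)$-fold differences along pairs of the congruences.
Its modules are the $\G_\rho$-modules of degree $\leq d$.
For an object $(l,\alpha)$, a sequence $\bb$ of $d+1$ pairs of $\alpha$, and any morphism $f$ of $\G_\rho$ with source $(l+d+1,\alpha_\bb)$, we have in $\mathtt{T}$ the relation
\begin{equation}\label{eq:cube}
\sum_\epsilon(-1)^{|\epsilon|}\,f(x,b_1^{\epsilon_1},\dots,b_{d+1}^{\epsilon_{d+1}})=0.
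\end{equation}

\subsubsection*{Step 1: reduction to idempotents}
Let $(n,N)$ be an object of $\G_\rho$, and put $A=F_n/N$.
Let $N^+$ be the kernel of the map $F_{n+d}\to A$ that extends $F_n\to A$ and sends each $z_i$ to $e$.
Let $e_i$ be the endomorphism of $(n+d,N^+)$ that sends $z_i$ to $e$ and fixes the other generators.
Put $\varepsilon=\prod_{i=1}^d(1-e_i)$.

A $\mathtt{T}$-module has degree $\leq d-1$ if and only if all these idempotents $\varepsilon$ act on it by zero.
The condition is necessary by the proof of Lemma \ref{lem:idempotent}.
Conversely, by the formula \eqref{eq:idempotent}, it implies that every sequence of $d$ pairs $(e,c_i)$ with $c_i\in N$ kills every element.
Lemma \ref{lem:diff}(3) extends this to all pairs of the congruence.

We now use the usual recollement for idempotents (see \cite{Kuh}).
The functor $X\mapsto(\varepsilon\rhd X)_\varepsilon$ identifies the quotient category of the theorem with the modules over the category whose objects are the idempotents $\varepsilon$ and whose morphism modules are the $\varepsilon'\mathtt{T}\varepsilon$.
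It gives a bijection between the simple modules that it does not annihilate and the simple modules over this category.
It remains to identify this category with $\mathtt{W}_{\rho,d}$.

\subsubsection*{Step 2: generators of $\varepsilon'\mathtt{T}\varepsilon$}
Let $(n',N')$ be a second object, with $B=F_{n'}/N'$ and idempotent $\varepsilon'$.
A morphism $(n+d,N^+)\to(n'+d,N'^+)$ is a tuple $(y,w)$, where $y\in F_{n+d}^{\,n'}$ lifts an injection $\iota:B\hookrightarrow A$, and $w\in(N^+)^d$ is arbitrary.
We have
\[
\varepsilon'\circ(y,w)=\sum_{\eta\in\{0,1\}^d}(-1)^{d-|\eta|}\,(y,w_1^{\eta_1},\dots,w_d^{\eta_d}),
\]
where $w_j^1=w_j$ and $w_j^0=e$.
This is a $d$-fold difference along the pairs $(e,w_j)$.

Changing one entry of $y$ within its class modulo $N^+$ adds one more difference.
So by \eqref{eq:cube}, the element $\varepsilon'\circ(y,w)$ of $\mathtt{T}$ depends only on $\iota$ and $w$.
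We denote it by $\Theta_\iota(w)$.
Applying \eqref{eq:cube} with the pair $(e,w_j)$ replaced by two pairs $(e,c)$ and $(e,c')$ gives
\[
\Theta_\iota(\dots,cc',\dots)=\Theta_\iota(\dots,c,\dots)+\Theta_\iota(\dots,c',\dots).
\]
Thus $\Theta_\iota$ is a multi-additive function on $L^d$, where $L$ is the abelianization of $N^+$.

By (a), $L$ is a $\Lambda_A$-module.
Since $N^+$ is normally generated by $N$ and the $z_i$, each $w_j$ can be written in $L$ as
\[
w_j=t_j+\sum_i\lambda_{ji}z_i,
\]
with $t_j$ in the image of $N$ and $\lambda_{ji}\in\Lambda_A$.
The endomorphism $e_i$ acts $\Lambda_A$-linearly on $L$.
It kills $z_i$, and it fixes the $t_j$ and the other generators $z_{i'}$.
Also $\Theta_\iota(w)\circ e_i=\Theta_\iota(e_iw)$.
So, after expanding by multi-additivity, composition with $\varepsilon$ keeps exactly the terms that involve every $z_i$:
\begin{equation}\label{eq:monomial}
\Theta_\iota(w)\circ\varepsilon=\sum_{\sigma\in\fS_d}\Theta_\iota(\lambda_{1\sigma(1)}z_{\sigma(1)},\dots,\lambda_{d\sigma(d)}z_{\sigma(d)}).
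\end{equation}
Each term on the right is fixed by composition with $\varepsilon$.
We obtain a surjective linear map
\begin{equation}\label{eq:surj}
\mathtt{W}_{\rho,d}(A,B)\to\varepsilon'\mathtt{T}\varepsilon,\qquad
\Bigl(\iota,\bigotimes_j\lambda_j,\sigma\Bigr)\mapsto\Theta_\iota(\lambda_1z_{\sigma(1)},\dots,\lambda_dz_{\sigma(d)}).
\end{equation}

\subsubsection*{Step 3: composition}
Let $\Theta_\kappa(w')=\varepsilon''\circ(y',w')$, with $w'_j=\mu_jz'_{\tau(j)}$, and let $w_j=\lambda_jz_{\sigma(j)}$.
Since $\Theta_\kappa(w')\circ\varepsilon'=\Theta_\kappa(w')$, we have
\[
\Theta_\kappa(w')\circ\Theta_\iota(w)=\varepsilon''\circ(y',w')\circ(y,w).
\]
The homomorphism $(y,w)$ induces a map on the abelianizations of $N'^+$ and $N^+$, which is semilinear over $\iota$ and sends $z'_j$ to $w_j$.
So the right-hand side is $\Theta_{\iota\kappa}$ evaluated at the elements $\iota_*(\mu_j)\lambda_{\tau(j)}z_{\sigma\tau(j)}$.
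This is the composition law of $\mathtt{W}_{\rho,d}$.
The identity of $A$ is sent to $\varepsilon$.

\subsubsection*{Step 4: injectivity}
Define a $\G_\rho$-module $Y$ by
\[
Y(m,\beta)=\bigoplus_{\iota:F_m/\beta\hookrightarrow A}\Der(F_m,U_A)^{\otimes d},
\]
where $F_m$ acts on $U_A$ through $\iota$, and morphisms act by precomposition.
For a derivation $\delta$ and pairs $b_1,\dots,b_s\in\beta$, the derivation $\delta\circ(x,b_1^{\epsilon_1},\dots,b_s^{\epsilon_s})\in U_A^{m+s}$ is an affine function of $\epsilon$.
Hence $Y$ has degree $\leq d$, so it is a $\mathtt{T}$-module.

By (b), there is a derivation $\delta_i$ on $F_{n+d}$ with value $1$ at $z_i$ and value $0$ at the other generators.
Consider $\delta_1\otimes\dots\otimes\delta_d$ in the summand of $Y(n+d,N^+)$ indexed by $\id_A$.
We apply $\Theta_\iota(\lambda_1z_{\sigma(1)},\dots,\lambda_dz_{\sigma(d)})$ to it, choosing the entries of $y$ in $F_n$.
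Only the term $\eta=(1,\dots,1)$ contributes.
The result lies in the summand indexed by $\iota$.
Its $\sigma(j)$-th tensor factor is the derivation with value $\lambda_j$ at $z'_j$ and value $0$ at the other generators.

Different pairs $(\iota,\sigma)$ thus give different direct summands of $Y(n'+d,N'^+)$.
Each of them is a copy of $U_A^{\otimes d}$, in which we recover $\bigotimes_j\lambda_j$.
So \eqref{eq:surj} is injective.
Every model of rank $\rho$ has the form $F_n/N$, so the category of Step 1 is equivalent to $\mathtt{W}_{\rho,d}$.
\qed

\section{Examples}\label{sec:examples}

In this section, we make the results explicit for division rings and for the integers.
We take $\kk$ to be a field.

\subsection{Division rings}

Let $K$ be a division ring.
The rank of a model of $\mathbf{M}_K$ is its dimension, and an injection between models of equal rank is bijective.
So $\W_{n,d}$ is the category of modules over $\kk[\GL_n(K)]\otimes(K_\kk\wr\fS_d)$.

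Taking annihilators identifies the objects of $\G_n$ with the $n$-dimensional subspaces of the column spaces $K^m$.
The constant $\G_n$-module $\kk$ gives the standard module $\kk[\Gr_n]$.
On it, a matrix sends a subspace to its image if this has dimension $n$, and to zero otherwise.

\begin{prop}
Let $K$ be an infinite division ring and $n\geq1$.
\begin{enumerate}
\item If $X$ is a simple polynomial $\G_n$-module with finite-dimensional values, then every proper quotient of $\omega X$ is polynomial in the usual sense.
\item The module $\kk[\Gr_n]$ is simple.
\end{enumerate}
\end{prop}
\begin{proof}
Let $M$ be a proper quotient of $\omega X$, and choose $(m,\alpha)$ with $X(m,\alpha)\neq0$.
Let $Z$ be the union of the supports of the images in $M$ of the elements of $X(m,\alpha)$.
It suffices to take the union over a basis, so $Z$ has finitely many minimal elements by Lemma \ref{lem:finite}.
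They contain $\alpha$ strictly, by Lemma \ref{lem:suppomega} and Corollary \ref{cor:simple}.

The automorphisms of $(m,\alpha)$ preserve $Z$, and they induce all automorphisms of $A=F_m/\alpha$.
So the minimal elements form a finite $\GL(A)$-stable set of nonzero subspaces of $A$.
As $K$ is infinite, this set contains at most $A$ itself.
Since $M$ is generated by the image of one element of $X(m,\alpha)$, it is polynomial by Example \ref{ex:EML}.

For (2), let $M$ be a proper quotient of $\kk[\Gr_n]$, say of polynomial degree $<s$.
Let $u\in M(n)$ be the image of the generator.
The function $f(t)=(t\cdot\id_n)\rhd u$ on $K$ has vanishing $s$-fold additive differences.
We have $f(0)=0$, and $f(t)=u$ for $t\neq0$.
Since $K$ is infinite, we can choose $t_1,\dots,t_s$ with no vanishing nonempty subsum.
Then $0=\sum_\epsilon(-1)^{|\epsilon|}f(\sum_i\epsilon_it_i)=-u$, so $M=0$.
\end{proof}

\subsection{The integers}

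For $\mathbf{M}_\Z$, an induction gives
\[
\rho(\Z^r\oplus T)=\omega_0\, r+\ell(T),
\]
where $T$ is finite of length $\ell(T)$, and $\omega_0$ is the first infinite ordinal.
If one model embeds in another of the same rank, then the two are isomorphic.
So $\W_{\rho,d}$ is the product, over the isomorphism classes of abelian groups $A$ of rank $\rho$, of the categories of $\kk[\mathrm{Inj}(A)^{\op}\times\fS_d]$-modules.
Here $\mathrm{Inj}(A)$ is the monoid of injective endomorphisms of $A$.

\begin{Example}\label{ex:nosocle}
Take $A=\Z$ and $d=0$.
Let $X$ correspond to the character of $\Z\setminus\{0\}$ with value $1$ on odd integers and $0$ on even ones.
Then $(\omega X)(m)$ has a basis consisting of the primitive vectors of $\Z^m$ up to sign.
A matrix sends such a vector to zero if the image is divisible by $2$, and otherwise to the primitive vector on the same line as the image.

Reduction modulo $2^j$ gives module maps from $\omega X$ to $m\mapsto\kk[\mathbb{P}^{m-1}(\Z/2^j)]$, where vectors that are not unimodular count as zero.
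Their kernels are nonzero and have zero intersection.
By Corollary \ref{cor:simple}, $\omega X$ has no simple submodule.
\end{Example}

\appendix

\section{A non-operadic PROP}\label{app}

This appendix is independent of the rest of the paper, and uses the notation of \cite{Kim}.
There, $\Psi_\C(n)$ is the quotient of $\kk[F_n]$ by the relations
\[
f(\dots,x_i,x_i,\dots)=f(\dots,x_i,e,\dots)+f(\dots,e,x_i,\dots),\qquad f\in F_{n+1}.
\]
The operad $\mathfrak{O}_\C$ is identified with the primitive elements of the comonoid species $\Psi_\C$.
In arity $2$, this means that $\mathfrak{O}_\C(2)$ is the kernel of the map
\[
\Psi_\C(2)\to\Psi_\C(1)\otimes\Psi_\C(1),\qquad[f]\mapsto[f(x,e)]\otimes[f(e,x)].
\]
Kim proves that the canonical map $\mathcal{E}_\C:\mu\mathfrak{O}_\C\to\Phi_\C$ is an isomorphism when $\kk$ is a field, and asks whether this holds in general.

\begin{prop}
There is a Lawvere theory $\C$ with a zero object such that $\mathcal{E}_\C$ is not injective for $\kk=\Z/4$.
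\end{prop}
\begin{proof}
Let $F_n\subset\Z^n$ consist of the row vectors that are either zero modulo $2$ or congruent modulo $4$ to a standard basis vector.
The matrices with all rows of this form are closed under multiplication.
They form a Lawvere theory $\C\subset\mathbf{M}_\Z$ with a zero object.

Put $\chi(a)=a-2\lfloor a/2\rfloor$.
If one entry of a vector of $F_n$ is odd, then all the others are divisible by $4$.
Hence the formulas
\[
\chi[a]=\chi(a),\qquad\tau[a]=\lfloor a/2\rfloor,\qquad\lambda[a,b]=\chi(a)\,b/4
\]
respect the defining relations.
They define linear forms $\chi$ and $\tau$ on $\Psi_\C(1)$, and $\lambda$ on $\Psi_\C(2)$.
We have $(\chi\otimes\tau)([a]\otimes[b])=2\lambda[a,b]$.
So $\lambda$ maps $\mathfrak{O}_\C(2)$ into $2\kk\cong\Z/2$.

Since $(2,2)\in F_2$, we have $[4]=2[2]$ in $\Psi_\C(1)$.
Therefore $\xi=2[1,4]$ lies in $\mathfrak{O}_\C(2)$, and $\lambda(\xi)\neq0$.
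Applying $\lambda\otimes\lambda$, with values in $\Z/2\otimes\Z/2$, shows that $\xi\otimes\xi\neq0$ in the direct summand $\mathfrak{O}_\C(2)^{\otimes2}$ of $\mu\mathfrak{O}_\C(2,4)$.
But $\mathcal{E}_\C(\xi\otimes\xi)=4\,[(1,4)\times(1,4)]=0$.
\end{proof}

\end{document}
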